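\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ini}{\mathrm{ini}}
\newcommand{\tar}{\mathrm{tar}}

\title{A Short Proof of the Hardness of Finding\\ Combinatorial Shortest Paths on Graph Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that computing the distance between two vertices of a graph associahedron is NP-hard, a theorem of Ito, Kakimura, Kamiyama, Kobayashi, Maezawa, Nozaki, and Okamoto.
The proof is a single reduction from \textsc{Vertex Cover}, whose analysis rests on one application of the pigeonhole principle.
The graph it builds is a clique with pendant vertices.
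Hence the problem is hard on split graphs, although it is known to be tractable on complete split graphs.
The same reduction shows that the distance is NP-hard to approximate within a factor of $1.36$, and it also shortens the derivation of hardness for base polytopes of polymatroids.
\end{abstract}

\section{Introduction}

Carr and Devadoss~\cite{CD06} associated with every connected graph $H$ a polytope, called the \emph{$H$-associahedron}.
Paths give the classical associahedra, and complete graphs give the permutahedra.
The vertices of this polytope are the elimination trees of $H$, and its edges are the swaps between them.
We recall both notions.

An \emph{elimination tree} of $H$ is obtained by choosing a vertex $r$ as the root and attaching below $r$ an elimination tree of each connected component of $H-r$.
For such a tree $T$, let $T(x)$ denote the vertex set of the subtree rooted at $x$.
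Let $v$ be a child of $u$ in $T$.
The subtrees that hang from the pair $\{u,v\}$ are elimination trees of the components of $H[T(u)]-\{u,v\}$.
The \emph{swap} of $u$ and $v$ puts $v$ in the place of $u$, makes $u$ a child of $v$, and attaches each of these subtrees to $u$ if it contains a neighbor of $u$, and to $v$ otherwise.
In other words, $v$ is now eliminated just before $u$, and all other choices are kept.
Swapping the same pair again restores $T$.

We study the following problem.
\begin{center}
\begin{tabular}{p{0.9\textwidth}}
\hline
\textsc{Combinatorial Shortest Path on Graph Associahedra}\\
\hline
Input: A connected graph $H$ with elimination trees $T_\ini$ and $T_\tar$\\
Output: The minimum number of swaps that turn $T_\ini$ into $T_\tar$\\
\hline
\end{tabular}
\end{center}

Answering a question of Cardinal, Ito et al.~\cite{IKKKMNO23} proved that this problem is NP-hard.
The purpose of this paper is to give a simpler proof, which also yields a stronger statement.
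A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set.

\begin{theorem}
\label{thm:main}
\textsc{Combinatorial Shortest Path on Graph Associahedra} is $\mathrm{NP}$-hard, even when $H$ is a split graph consisting of a clique and pendant vertices attached to it.
\end{theorem}

The only external result used in the proof is the NP-hardness of \textsc{Vertex Cover}~\cite{K72}.
The reduction also gives hardness of approximation (Corollary~\ref{cor:approx}).

Ito et al.\ applied their theorem to polymatroids.
A \emph{polymatroid} on a finite set $U$ is given by a monotone submodular function $\rho\colon 2^U\to\mathbb{R}$ with $\rho(\emptyset)=0$.
Its \emph{base polytope} $\mathbf{B}(\rho)$ consists of the vectors $x\in\mathbb{R}^U$ with $\sum_{u\in X}x(u)\le\rho(X)$ for all $X\subseteq U$, and with equality for $X=U$.
The special form of our graphs makes this application shorter as well.

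\begin{theorem}[Ito et al.~\cite{IKKKMNO23}]
\label{thm:polymatroid}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm with oracle access to $\rho$ computes the distance between two given extreme points in the graph of $\mathbf{B}(\rho)$.
\end{theorem}

\subsection*{Related Work}

We know of two earlier proofs of NP-hardness for graph associahedra.
The closest to ours is the original one~\cite{IKKKMNO23}, which has two stages.
The first reduces \textsc{Balanced Minimum $s$-$t$ Cut} to a vertex-weighted version of the problem, and its analysis tracks two nested chains of minimum cuts along a sequence of swaps.
The second removes the weights by replacing vertices with cliques and averaging over projections of elimination trees.

The other proof is due to Dorfer~\cite{D26}, who settled the long-standing case in which $H$ is a path, that is, the rotation distance of binary trees.
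He encodes a planar variant of \textsc{Max-2SAT} in conflict graphs of pairs of triangulations, and relates acyclic subsets of these graphs to flip sequences between blown-up triangulations.
Our argument is much shorter, but it says nothing about paths.

On the positive side, Cardinal, Pournin, and Valencia-Pabon~\cite{CPV24} compute the distance in polynomial time on complete split graphs, where every vertex of the clique is adjacent to every vertex of the independent set.
By Theorem~\ref{thm:main}, this does not extend to all split graphs unless $\mathrm{P}=\mathrm{NP}$.
Cunha, Sau, Souza, and Valencia-Pabon~\cite{CSSV25} showed that the problem on general graphs is fixed-parameter tractable in the distance.

For the larger class of hypergraphic polytopes, Cardinal and Steiner~\cite{CS25} proved APX-hardness, which strengthens Theorem~\ref{thm:polymatroid}, and a logarithmic inapproximability bound is given in~\cite{CSSV25}.
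We are not aware of an earlier hardness result for split graphs, or of an earlier constant-factor inapproximability result for graph associahedra.
Reductions from \textsc{Vertex Cover} have been used for other flip distances, for example by Lubiw and Pathak~\cite{LP15} and Pilz~\cite{P14}.

\subsection*{Technique Overview}

We turn the vertices of a \textsc{Vertex Cover} instance into a clique, and enlarge this clique by a large set $Z$.
For each edge $\{u,v\}$ of the instance, we attach one block of pendant vertices to $u$ and another to $v$.
Both elimination trees have the blocks at the top, $Z$ in the middle, and the original vertices at the bottom.
They differ only in the order of the two blocks of each edge.

Raising $u$ to the root isolates all blocks attached to $u$, so these blocks can change position for free.
The round trip of $u$ through $Z$ costs about $2|Z|$ swaps, and hence a vertex cover of size $k$ gives about $2k|Z|$ swaps.
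For the converse, we follow a single vertex $z\in Z$ that few vertices pass.
If neither $u$ nor $v$ passes $z$, then almost all of their two blocks stays on the path from the root to $z$.
There the blocks must be exchanged pair by pair, which is too expensive.

The idea of raising a small separator so that two large sets can be reordered for free comes from~\cite{IKKKMNO23}.
Our choice of $z$ is a simple form of the averaging over a clique used there.
Counting the swaps of pairs that stay on a common branch is a device of both~\cite{IKKKMNO23} and~\cite{CPV24}.
What is new is the instance.
It asks for many trivial separations and charges the same price for every raised vertex, so no cuts have to be analyzed and no weighted problem is needed.

\section{Preliminaries}

A \emph{reconfiguration sequence} is a sequence of elimination trees of $H$ in which consecutive trees differ by one swap, and its \emph{length} is the number of swaps.
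Two vertices are \emph{comparable} in an elimination tree if one is an ancestor of the other.
Any two ancestors of a vertex are comparable.
Vertices that are adjacent in $H$ are also comparable, since they stay in the same component until one of them is eliminated.

\begin{lemma}
\label{lem:pair}
Suppose that $x$ and $y$ are comparable in every tree of a reconfiguration sequence.
Then their order changes only when $x$ and $y$ are swapped with each other.
\end{lemma}

\begin{proof}
If one swap turns $x$ from an ancestor of $y$ into a descendant of $y$, then it changes both $T(x)$ and $T(y)$.
A swap of $u$ and $v$ changes $T(w)$ only for $w\in\{u,v\}$.
Hence $\{x,y\}=\{u,v\}$.
\end{proof}

A linear ordering $\sigma$ of $V(H)$ defines an elimination tree $T_\sigma$: in each component that arises, choose the first vertex as the root.
The set $T_\sigma(x)$ is connected and has $x$ as its first vertex.
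Its outside neighbors are ancestors of $x$, and so they precede $x$.
Therefore,
\begin{equation}
\label{eq:subtree}
T_\sigma(x)\text{ is the component of $x$ in } H-\{y \mid y \text{ precedes } x \text{ in } \sigma\}.
\end{equation}

\begin{lemma}
\label{lem:order}
If $\sigma'$ is obtained from $\sigma$ by exchanging two consecutive vertices $u$ and $v$, then $T_\sigma$ and $T_{\sigma'}$ are equal or differ by one swap.
\end{lemma}

\begin{proof}
The two orderings choose the same root in every component whose first two vertices are not $u$ and $v$.
So the trees are equal unless the recursion reaches a component $D$ whose first two vertices are $u$ and $v$.
In $D$, one ordering eliminates $u$ and then $v$, the other eliminates $v$ and then $u$, and both treat the components of $H[D]-\{u,v\}$ identically.
This is the swap of $u$ and $v$.
\end{proof}

\section{Hardness for Graph Associahedra (Proof of Theorem~\ref{thm:main})}
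\label{sec:hardness}

\subsection{Reduction}

An instance of \textsc{Vertex Cover} consists of a graph $G=(V,E)$ and an integer $k$.
It asks whether some set of at most $k$ vertices meets every edge.
Let $n=|V|$, and let the edges be $\{u_1,v_1\},\dots,\{u_m,v_m\}$.
We may assume that $m\ge1$ and $0\le k<n$.

Set $N=8mn$, and construct $H$ as follows.
\begin{itemize}
\item Take a set $Z$ of $N^3$ new vertices, and make $V\cup Z$ a clique.
\item For $i=1,\dots,m$, attach a set $A_i$ of $N^2$ new pendant vertices to $u_i$, and a set $B_i$ of $N^2$ new pendant vertices to $v_i$.
\end{itemize}
Fix an ordering inside each of the sets $A_i$, $B_i$, $Z$, and $V$.
Let $T_\ini$ and $T_\tar$ be the elimination trees defined by the orderings
\begin{align*}
\sigma_\ini &= (A_1,B_1,\ A_2,B_2,\ \dots,\ A_m,B_m,\ Z,\ V),\\
\sigma_\tar &= (B_1,A_1,\ B_2,A_2,\ \dots,\ B_m,A_m,\ Z,\ V).
\end{align*}
Every final segment of either ordering contains the clique or is contained in it, and so induces a connected subgraph.
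Thus, both trees are paths that list the vertices in the displayed order, starting at the root.

The construction takes polynomial time, so Theorem~\ref{thm:main} follows from the next proposition.

\begin{proposition}
\label{prop:main}
The distance between $T_\ini$ and $T_\tar$ is less than $2(k+1)N^3$ if and only if $G$ has a vertex cover of size at most $k$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:main}}

\subsubsection*{Sufficiency (``if'' part)}

Let $C$ be a vertex cover with $|C|\le k$.
In both $\sigma_\ini$ and $\sigma_\tar$, move the vertices of $C$ to the front, keeping their relative order.
By Lemma~\ref{lem:order}, this takes at most $k|V(H)|$ swaps on each side.

We claim that the two new orderings define the same tree.
They begin with the same list of the vertices of $C$.
Let $I$ be the set of pendant vertices attached to $C$.
These vertices are isolated in $H-C$, so by~\eqref{eq:subtree} their positions after $C$ do not affect the tree.
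Since $C$ is a vertex cover, $I$ contains $A_i$ or $B_i$ for every $i$.
Hence the two orderings coincide once $I$ is omitted, which proves the claim.

As $|V(H)|=N^3+2mN^2+n\le N^3+3mN^2$ and $3mk<N$, the distance is at most
\[
2k|V(H)|\le 2kN^3+6mkN^2<2(k+1)N^3 .
\]

\subsubsection*{Necessity (``only if'' part)}

Consider a reconfiguration sequence from $T_\ini$ to $T_\tar$ of length less than $2(k+1)N^3$.
Below, ``always'' means ``in every tree of this sequence.''

Since $|Z|=N^3$, some $z\in Z$ takes part in fewer than $2(k+1)$ swaps with vertices outside $Z$.
Let $X$ be the set of vertices outside $Z$ that are swapped with $z$ at least twice.
Then $|X|\le k$.
Every vertex outside $Z$ lies on the same side of $z$ in the two paths $T_\ini$ and $T_\tar$.
If such a vertex is always comparable with $z$, then by Lemma~\ref{lem:pair} it needs two swaps with $z$ to visit the other side and return.
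Thus, we have the following.
\begin{itemize}
\item[$(\ast)$] If $x\notin X\cup Z$ is always comparable with $z$, then $x$ is always on the same side of $z$ (ancestor or descendant) as in $T_\ini$.
\end{itemize}

We show that $X\cap V$ is a vertex cover of $G$.
Suppose instead that $u_i,v_i\notin X$ for some $i$.
Since $u_i$ is adjacent to $z$, it is always comparable with $z$.
By $(\ast)$, it is always a descendant of $z$.

Let $a\in A_i\setminus X$.
As $a$ is adjacent to $u_i$, it is always comparable with $u_i$.
If $a$ is a descendant of $u_i$, then it is a descendant of $z$, and otherwise $a$ and $z$ are both ancestors of $u_i$.
So $a$ is always comparable with $z$, and by $(\ast)$ it is always an ancestor of $z$.
The same argument with $v_i$ shows that every $b\in B_i\setminus X$ is always an ancestor of $z$.

Consequently, any such $a$ and $b$ are always comparable.
They appear in opposite orders in $T_\ini$ and $T_\tar$, so by Lemma~\ref{lem:pair} they are swapped with each other at some step.
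The length of the sequence is therefore at least
\[
|A_i\setminus X|\cdot|B_i\setminus X|\ge (N^2-k)^2\ge \frac{N^4}{4}=2mnN^3\ge 2(k+1)N^3,
\]
a contradiction.
This proves Proposition~\ref{prop:main} and Theorem~\ref{thm:main}.\qed

\subsection{Hardness of Approximation}

Dinur and Safra~\cite{DS05} proved that it is NP-hard to approximate the minimum size of a vertex cover within a factor of $1.3606$.
This carries over to our problem.

\begin{corollary}
\label{cor:approx}
It is $\mathrm{NP}$-hard to approximate the distance between two elimination trees of a split graph within a factor of $1.36$.
\end{corollary}

\begin{proof}
Let $\tau$ be the minimum size of a vertex cover of $G$, so that $1\le\tau<n$.
Let $d$ be the distance between $T_\ini$ and $T_\tar$.
The construction does not depend on $k$, and Proposition~\ref{prop:main} for $k=\tau-1$ and $k=\tau$ gives
\[
\tau\le \frac{d}{2N^3}<\tau+1 .
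\]
Hence an $\alpha$-approximation of $d$ yields an $\alpha(1+1/\tau)$-approximation of $\tau$.
When $\tau$ is below a fixed constant, exhaustive search finds it in polynomial time.
So we obtain an $(\alpha+\varepsilon)$-approximation of $\tau$ for every fixed $\varepsilon>0$, which is NP-hard for $\alpha=1.36$ and small $\varepsilon$.
\end{proof}

\section{Hardness for Polymatroids (Proof of Theorem~\ref{thm:polymatroid})}

As in~\cite{IKKKMNO23}, we realize the $H$-associahedron as a base polytope whose rank function can be evaluated efficiently.
For $Y\subseteq V(H)$, let $c(Y)$ be the number of nonempty subsets of $Y$ that induce connected subgraphs of $H$, and set
\[
\rho(Y)=c(V(H))-c(V(H)\setminus Y).
\]
This counts the connected sets that meet $Y$.
It is thus a coverage function, and so defines a polymatroid.
We use the following result of Postnikov~\cite[Sections 6--8]{P09}; see also~\cite[Section~2]{CS25}.
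For every connected graph $H$, the polytope $\mathbf{B}(\rho)$ is a realization of the $H$-associahedron, in which an elimination tree $T$ corresponds to the extreme point $x^T$ given by
\[
x^T(v)=c(T(v))-c(T(v)\setminus\{v\}).
\]

For the graph $H$ of Section~\ref{sec:hardness}, the function $c$ has a closed form.
Let $K=V\cup Z$, and let $p_Y(v)$ be the number of pendant vertices in $Y$ attached to $v\in K$.
A connected set is either a single pendant vertex, or a nonempty subset of $K$ together with any of the pendant vertices attached to that subset.
Hence
\[
c(Y)=|Y\setminus K|+\prod_{v\in Y\cap K}\bigl(1+2^{p_Y(v)}\bigr)-1 .
\]
We can therefore compute $x^{T_\ini}$ and $x^{T_\tar}$, and answer every oracle query, in polynomial time.
An algorithm as in Theorem~\ref{thm:polymatroid} would then compute the distance between $T_\ini$ and $T_\tar$, and so solve \textsc{Vertex Cover} in polynomial time by Proposition~\ref{prop:main}.\qed

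\section{Conclusion}

Distances on the graph associahedron of a clique with pendant vertices encode the minimum size of a vertex cover, and a count of swaps around one vertex is enough to see this.
The proof of Corollary~\ref{cor:approx} transfers any constant inapproximability factor for \textsc{Vertex Cover}, up to an arbitrarily small loss.
It cannot go beyond the factor $2$, because \textsc{Vertex Cover} has a $2$-approximation.
We do not know whether distances on general graph associahedra can be approximated within some constant factor in polynomial time.

\begin{thebibliography}{99}

\bibitem{CPV24}
J.~Cardinal, L.~Pournin, and M.~Valencia-Pabon.
The rotation distance of brooms.
\emph{European Journal of Combinatorics}, 118:103877, 2024. arXiv:2211.07984.

\bibitem{CS25}
J.~Cardinal and R.~Steiner.
Shortest paths on polymatroids and hypergraphic polytopes.
\emph{Combinatorial Theory}, 2025. arXiv:2311.00779.

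\bibitem{CD06}
M.~Carr and S.~L. Devadoss.
Coxeter complexes and graph-associahedra.
\emph{Topology and its Applications}, 153(12):2155--2168, 2006.

\bibitem{CSSV25}
L.~F.~I. Cunha, I.~Sau, U.~S. Souza, and M.~Valencia-Pabon.
Computing distances is FPT on graph associahedra and W[2]-hard on hypergraphic polytopes.
arXiv:2504.18338. Extended abstract in \emph{ICALP 2025}.

\bibitem{DS05}
I.~Dinur and S.~Safra.
On the hardness of approximating minimum vertex cover.
\emph{Annals of Mathematics}, 162(1):439--485, 2005.

\bibitem{D26}
J.~Dorfer.
Flip distance between triangulations of convex polygons is NP-complete.
arXiv:2602.22874, 2026.

\bibitem{IKKKMNO23}
T.~Ito, N.~Kakimura, N.~Kamiyama, Y.~Kobayashi, S.~Maezawa, Y.~Nozaki, and Y.~Okamoto.
Hardness of finding combinatorial shortest paths on graph associahedra.
In \emph{ICALP 2023}, LIPIcs 261, pages 82:1--82:17, 2023. arXiv:2304.14782.

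\bibitem{K72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{LP15}
A.~Lubiw and V.~Pathak.
Flip distance between two triangulations of a point set is NP-complete.
\emph{Computational Geometry}, 49:17--23, 2015.

\bibitem{P14}
A.~Pilz.
Flip distance between triangulations of a planar point set is APX-hard.
\emph{Computational Geometry}, 47(5):589--604, 2014.

\bibitem{P09}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
\emph{International Mathematics Research Notices}, 2009(6):1026--1106, 2009.

\end{thebibliography}

\end{document}
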